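\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the maximal order of the reciprocal sum of prime divisors of Mersenne numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Generalized Riemann Hypothesis and a weak Elliott--Halberstam Conjecture, Engberg and Pollack evaluated $\max_{n\le x}\sum_{p\mid 2^n-1}1/p$ up to an error $o(1)$. We give a simpler proof under the same hypotheses, starting from classical prime number theory. The main step is an unconditional bound for the number of primes $p\le t$ dividing $2^n-1$, obtained by averaging $\log\gcd(p-1,n)$. It replaces all of the tail estimates in the earlier proof, and it gives the 1971 upper bound of Erd\H{o}s at once. The maximal order of $\sum_{d\mid 2^n-1}1/d$ follows as well.
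\end{abstract}

\maketitle

\section{Introduction}

For a positive integer $n$, put
\[ f(n)=\sum_{p\mid 2^n-1}\frac1p \qquad\text{and}\qquad F(n)=\sum_{d\mid 2^n-1}\frac1d. \]
This note is about how large these sums can be. The letters $p$ and $q$ always denote primes. For odd $p$, we let $\ell(p)$ be the order of $2$ modulo $p$. Thus $\ell(p)\mid p-1$, and $p\mid 2^n-1$ exactly when $\ell(p)\mid n$.

A suitable $n\le x$ is divisible by $p-1$ for every $p\le\frac12\log x$. Since $\sum_{p\le z}1/p=\log\log z+C_1+o(1)$, where $C_1$ is the Meissel--Mertens constant, such an $n$ has $f(n)\ge \log\log\log x+C_1-\frac12+o(1)$. Erd\H{o}s \cite{erdos71} proved that
\begin{equation}\label{eq:erdos} \max_{n\le x}f(n)\le\log\log\log x+O(1), \end{equation}
and Erd\H{o}s, Kiss, and Pomerance \cite{EKP91} found that the constant $C_1-\frac12$ in the lower bound can be increased. The true constant was identified by Engberg and Pollack \cite[Theorems 1.1 and 1.2]{EP21}, under the Generalized Riemann Hypothesis for Dedekind zeta functions (GRH) and a weak form of the Elliott--Halberstam Conjecture (EHC; see \S\ref{sec:prelim}). Write $\rho$ for Dickman's function, and set $C_2=\int_1^\infty\rho(u)u^{-1}\,\mathrm{d}u$.

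\begin{thm}[Engberg--Pollack; conditional on GRH and weak EHC]\label{thm:f} As $x\to\infty$,
\[ \max_{n\le x}f(n)=\log\log\log x+C_1-\frac12+C_2+o(1). \]
\end{thm}

\begin{thm}[Engberg--Pollack; conditional on GRH and weak EHC]\label{thm:F} With $\gamma$ denoting Euler's constant, as $x\to\infty$,
\[ \max_{n\le x}F(n)=\bigl(\tfrac12e^{\gamma+C_2}+o(1)\bigr)\log\log x. \]
\end{thm}

Our purpose is to prove these theorems more simply. The proof in \cite{EP21} first evaluates the reciprocal sum of the primes $p>z$ for which $p-1$ has no prime factor above $z$. That sum is cut into three ranges, treated in turn by a conditional theorem of Granville, a bound of Pomerance and Shparlinski \cite{PS02}, and a uniform bound for counts of smooth numbers. The lower bound then requires an argument about squarefull divisors of $p-1$. The upper bound requires a conditional estimate of Kurlberg and Pomerance \cite{KP05}, an enlargement of $n$, and the maximal orders of $\sigma$ and $\omega$.

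We work directly with the number of primes $p\le t$ dividing $2^n-1$. Such a prime nearly always makes $\gcd(p-1,n)$ large, while the average of $\log\gcd(p-1,n)$ is small. Comparing the two facts gives Lemma \ref{lem:main}, which holds for all $n\le x$ and all $t\ge\log x$ and supplies an integrable majorant. After that, it is enough to count primes up to $t=(\log x)^u$ for one fixed $u$ at a time, with an error $o(\pi(t))$. No uniformity in $u$ is needed, and nothing about the decay of $\rho$. The hypotheses enter only through two density statements, Lemmas \ref{lem:smooth} and \ref{lem:index}. We prove both, so that none of the results in the preceding paragraph is assumed.

Those two lemmas are not new. Lemma \ref{lem:smooth} is the fixed-$u$ case of Granville's theorem, of which proofs and extensions appear in \cite{lamzouri07, wang18, BR24}. We use inclusion--exclusion as Lamzouri \cite{lamzouri07} does, with Tur\'an's variance argument \cite{turan34} in place of his two-dimensional sieve. Lemma \ref{lem:index} and its proof come from Hooley's work on Artin's conjecture \cite{hooley67}. The device of expanding a logarithm by von Mangoldt's function is Chebyshev's, and Goldfeld \cite{goldfeld69} applied it to $\log(p-1)$. The plan of comparing the primes dividing $2^n-1$ with the primes for which $p-1$ is smooth is that of \cite{EP21}. Our contribution is Lemma \ref{lem:main} and the shorter route that it opens.

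\section{The maximal order of $f(n)$}

\subsection{Preliminaries}\label{sec:prelim}
Let $\pi(t;d,1)$ count the primes $p\le t$ with $d\mid p-1$. A positive integer is \textsf{$y$-smooth} if none of its prime factors exceeds $y$. Let $\Psi(t,y)$ count the $y$-smooth integers up to $t$, and let $\Pi(t,y)$ count the primes $p\le t$ for which $p-1$ is $y$-smooth.

Besides the prime number theorem and Mertens' estimates, we quote two unconditional results. The Brun--Titchmarsh inequality \cite[Theorem 3.9]{MV07} gives
\begin{equation}\label{eq:BT} \pi(t;r,1)\ll\frac{t}{r\log t}\qquad\text{for prime powers }r\le t^{2/3}. \end{equation}
Dickman's theorem \cite[\S7.1]{MV07} states that
\begin{equation}\label{eq:dickman} \Psi(t,y)/t\to\rho(u)\qquad\text{if $t\to\infty$ and }\log t/\log y\to u\in(0,\infty). \end{equation}
Here $\rho$ is the continuous function that equals $1$ on $[0,1]$ and satisfies $u\rho'(u)=-\rho(u-1)$ for $u>1$. We also note that $2^m-1$ has fewer than $m$ prime factors. Summing over $m\le T$ gives
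\begin{equation}\label{eq:smallorder} \#\{p>2:\ell(p)\le T\}\le T^2. \end{equation}

From weak EHC, as formulated in \cite{EP21}, we need only the residue class $1$: for each fixed $\eta>0$,
\begin{equation}\label{eq:EH} \sum_{d\le t^{1-\eta}}\left|\pi(t;d,1)-\frac{\pi(t)}{\phi(d)}\right|=o(\pi(t))\qquad(t\to\infty). \end{equation}
GRH is used through the prime ideal theorem. An odd prime $p$ satisfies $q\mid (p-1)/\ell(p)$ exactly when it splits completely in $\mathbb{Q}(e^{2\pi i/q},2^{1/q})$, a field of degree $q(q-1)$. Under GRH one has \cite[\S5]{hooley67}, with an absolute implied constant,
\begin{equation}\label{eq:GRH} \#\left\{2<p\le t: q\mid\frac{p-1}{\ell(p)}\right\}=\frac{\operatorname{li}(t)}{q(q-1)}+O\bigl(\sqrt t\log(qt)\bigr). \end{equation}

\subsection{A uniform bound for the primes dividing $2^n-1$}
From now on $x$ is large, and
\[ z=\log x,\qquad N_n(t)=\#\{p\le t: p\mid 2^n-1\}. \]

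\begin{lem}[unconditional]\label{lem:main} For all $n\le x$ and $t\ge z$, we have, with an absolute implied constant,
\[ N_n(t)\ll\frac{t\log z}{(\log t)^2}. \]
\end{lem}

\begin{proof} When $t\le z^3$, this follows from $\pi(t)\ll t/\log t$. Suppose that $t>z^3$. By \eqref{eq:smallorder}, all but at most $t^{2/3}$ of the primes counted by $N_n(t)$ satisfy $\gcd(p-1,n)\ge\ell(p)>t^{1/3}$. Since $\log m=\sum_{r\mid m}\Lambda(r)$, we obtain
\[ \bigl(N_n(t)-t^{2/3}\bigr)\frac{\log t}{3}\le\sum_{p\le t}\log\gcd(p-1,n)=\sum_{r\mid n}\Lambda(r)\,\pi(t;r,1). \]
Apply \eqref{eq:BT} when $r\le t^{2/3}$, and the trivial bound $\pi(t;r,1)\le t/r<t^{1/3}$ otherwise. As $\sum_{r\mid n}\Lambda(r)=\log n\le z$, the right side is
\[ \ll\frac{t}{\log t}\sum_{r\mid n}\frac{\Lambda(r)}{r}+zt^{1/3}
\le\frac{t}{\log t}\bigg(\sum_{r\le z}\frac{\Lambda(r)}{r}+\frac{\log n}{z}\bigg)+t^{2/3}\ll\frac{t\log z}{\log t}. \]
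Dividing by $\log t$ proves the lemma.
\end{proof}

For $u\ge1$, define
\[ g_n(u)=\frac{N_n(t)}{t/\log t},\qquad\text{where }t=z^u. \]
Lemma \ref{lem:main} says that
\begin{equation}\label{eq:majorant} 0\le g_n(u)\ll 1/u\qquad(n\le x,\ u\ge1). \end{equation}
By partial summation, the primes $p>z$ contribute $\int_z^\infty N_n(t)t^{-2}\,\mathrm{d}t-N_n(z)/z$ to $f(n)$. Substituting $t=z^u$, we find that uniformly for $n\le x$,
\begin{equation}\label{eq:integral} f(n)=\sum_{\substack{p\le z\\ p\mid 2^n-1}}\frac1p+\int_1^\infty g_n(u)\,\frac{\mathrm{d}u}{u}+o(1). \end{equation}

\begin{rmk} Erd\H{o}s's theorem \eqref{eq:erdos} is now proved, since the sum in \eqref{eq:integral} is at most $\log\log z+O(1)$ and the integral is $O(1)$ by \eqref{eq:majorant}.
\end{rmk}

\subsection{Proof of the lower bound in Theorem \ref{thm:f}}

\begin{lem}[conditional on weak EHC]\label{lem:smooth} Fix $u>1$. If $t\to\infty$ and $y=t^{1/u+o(1)}$, then $\Pi(t,y)/\pi(t)\to\rho(u)$.
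\end{lem}

\begin{proof} Fix $\epsilon$ with $0<\epsilon<1/(3u)$, and put $D=t^{1-\epsilon^2}$ and $I=(t^{\epsilon^2},t^{\epsilon}]$. Let $\mathcal D$ be the set of positive integers $d\le D$ with no prime factor up to $y$, and let
\[ s(m)=\sum_{d\mid m,\ d\in\mathcal D}\mu(d). \]
For large $t$, an integer $m\le t$ has fewer than $u+1$ prime factors above $y$, so $|s(m)|\le2^{u+1}$. Suppose that $m\le D$, or that $m\le t$ has a prime factor $q\in I$. Then every divisor of $m$ composed of primes above $y$ is at most $D$; in the second case this is because it divides $m/q$. So for these $m$, we have $s(m)=1$ if $m$ is $y$-smooth, and $s(m)=0$ otherwise.

We compare the averages of $s$ over shifted primes and over the integers up to $D$. For $d\in\mathcal D$ we have $1/\phi(d)-1/d\ll_u1/(dy)$, and these errors total $O_u(y^{-1}\log t)=o(1)$. Also $\#\mathcal D=o(D)$, because $\#\mathcal D\le D\prod_{q\le w}(1-1/q)+O_w(1)$ for every fixed $w$. Hence, by \eqref{eq:EH} and \eqref{eq:dickman},
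\begin{align*}
\frac1{\pi(t)}\sum_{p\le t}s(p-1)&=\sum_{d\in\mathcal D}\frac{\mu(d)}{\phi(d)}+o(1)=\frac1D\sum_{d\in\mathcal D}\mu(d)\left\lfloor\frac Dd\right\rfloor+o(1)\\
&=\frac{\Psi(D,y)}{D}+o(1)=\rho\bigl((1-\epsilon^2)u\bigr)+o(1).
\end{align*}

It remains to see that $p-1$ usually has a prime factor in $I$. Let $\nu(p)$ be the number of such factors, and let $\lambda=\sum_{q\in I}1/(q-1)=\log(1/\epsilon)+o(1)$. Applying \eqref{eq:EH} to the moduli $q$ and $qq'$, for distinct primes $q,q'\in I$, gives
\[ \sum_{p\le t}\nu(p)=(\lambda+o(1))\pi(t),\qquad\sum_{p\le t}\nu(p)(\nu(p)-1)\le(\lambda^2+o(1))\pi(t). \]
Thus $\sum_{p\le t}(\nu(p)-\lambda)^2\le(\lambda+o(1))\pi(t)$, and at most $(1/\lambda+o(1))\pi(t)$ primes $p\le t$ have $\nu(p)=0$. Altogether,
\[ \frac{\Pi(t,y)}{\pi(t)}=\rho\bigl((1-\epsilon^2)u\bigr)+O_u\left(\frac1{\log(1/\epsilon)}\right)+o(1). \]
Let $t\to\infty$, and then let $\epsilon\to0$.
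\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:f}] Take
\[ y=\frac{z}{(\log z)^3},\qquad k=\lfloor(\log z)^2\rfloor,\qquad n_0=(\lfloor y\rfloor!)^k. \]
Then $\log n_0\le ky\log y\le z$, so $n_0\le x$. Every $y$-smooth integer up to $2^k$ divides $n_0$.

Fix $u>1$, and put $t=z^u$. For large $x$ we have $t\le2^k$, so every odd prime counted by $\Pi(t,y)$ divides $2^{n_0}-1$. By Lemma \ref{lem:smooth} and the prime number theorem, $\liminf_{x\to\infty}g_{n_0}(u)\ge\rho(u)$. Fatou's lemma now shows that, for $n=n_0$, the integral in \eqref{eq:integral} is at least $C_2+o(1)$. The sum in \eqref{eq:integral} includes every odd prime up to $y$, and $\log\log y=\log\log z+o(1)$. Therefore
\begin{equation}\label{eq:lower} f(n_0)\ge\log\log z+C_1-\tfrac12+C_2+o(1), \end{equation}
which is the required bound.
\end{proof}

\subsection{Proof of the upper bound in Theorem \ref{thm:f}}

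\begin{lem}[conditional on GRH]\label{lem:index} Fix $\delta>0$. As $t\to\infty$, only $o(\pi(t))$ odd primes $p\le t$ are such that $(p-1)/\ell(p)$ has a prime factor $q>t^\delta$.
\end{lem}

\begin{proof} Put $A=\sqrt t/(\log t)^3$ and $B=\sqrt t\log t$. By \eqref{eq:GRH}, the $q$ with $t^\delta<q\le A$ account for $O(t^{1-\delta}+t/(\log t)^2)$ primes $p$. By \eqref{eq:BT}, the $q$ with $A<q\le B$ account for
\[ \ll\frac{t}{(\log t)^2}\sum_{A<q\le B}\frac{\log q}{q}\ll\frac{t\log\log t}{(\log t)^2}. \]
Finally, if $q>B$, then $\ell(p)<\sqrt t/\log t$, and \eqref{eq:smallorder} allows at most $t/(\log t)^2$ such $p$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:f}] Fix $u>1$, and this time put $t=z^u$ and $y=z(\log z)^2$. Let $n\le x$, and suppose that $p$ is counted by $N_n(t)$ but not by $\Pi(t,y)$. Then $p-1$ has a prime factor $q>y$. Since $\ell(p)\mid n$, this $q$ divides $n$ or $(p-1)/\ell(p)$.

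At most $\log n\le z$ primes $q>y$ divide $n$, and each divides $p-1$ for at most $t/y$ primes $p\le t$. So the first alternative holds for at most $t/(\log z)^2=o(\pi(t))$ primes $p$. The second holds for $o(\pi(t))$ primes $p$, by Lemma \ref{lem:index} with $\delta=1/u$. Neither bound depends on $n$. By Lemma \ref{lem:smooth},
\[ \max_{n\le x}N_n(t)\le\Pi(t,y)+o(\pi(t))=(\rho(u)+o(1))\pi(t). \]

Thus $g(u):=\max_{n\le x}g_n(u)$ satisfies $\limsup_{x\to\infty}g(u)\le\rho(u)$ for each $u>1$. By \eqref{eq:majorant}, $g(u)/u$ is dominated by a fixed multiple of $u^{-2}$, so the reverse Fatou lemma gives $\int_1^\infty g(u)u^{-1}\,\mathrm{d}u\le C_2+o(1)$. We conclude from \eqref{eq:integral} that
\[ \max_{n\le x}f(n)\le\sum_{2<p\le z}\frac1p+C_2+o(1)=\log\log z+C_1-\frac12+C_2+o(1).\qedhere \]
\end{proof}

\section{The maximal order of $F(n)$: Proof of Theorem \ref{thm:F}}

Let $c_p=\log\frac p{p-1}-\frac1p$, which is positive. Mertens' formula $\sum_pc_p=\gamma-C_1$ gives
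\[ C_3:=\sum_{p>2}c_p=\gamma-C_1-\log2+\tfrac12. \]
By multiplicativity,
\[ \log F(n)-f(n)=\sum_{p^e\parallel 2^n-1}\left(\log\Bigl(1+\frac1p+\dots+\frac1{p^e}\Bigr)-\frac1p\right). \]
The term belonging to $p$ is at most $c_p$, so $\log F(n)\le f(n)+C_3$ for every $n$. That term is also $O(p^{-2})$, uniformly in $e$, and it tends to $c_p$ as $e\to\infty$.

Now take $n=n_0$. Any fixed odd prime power $p^e$ divides $2^{n_0}-1$ once $x$ is large, because then $\phi(p^e)\mid n_0$. By dominated convergence, $\log F(n_0)=f(n_0)+C_3+o(1)$. Combining these facts with Theorem \ref{thm:f} and \eqref{eq:lower}, we get
\[ \max_{n\le x}\log F(n)=\log\log\log x+\gamma-\log2+C_2+o(1), \]
and Theorem \ref{thm:F} follows on exponentiating. \qed

\section{Concluding remarks on the hypotheses}

Weak EHC was used only to prove Lemma \ref{lem:smooth}. GRH was used only in the range $q\le A$ of Lemma \ref{lem:index}, and it plays no part in the lower bounds.

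Recent preprints bear on both points. The Poisson--Dirichlet law for the prime factors of $p-1$ announced in \cite{openai26} contains the conclusion of Lemma \ref{lem:smooth}, without any hypothesis. Proofs of the Riemann Hypothesis for Dedekind zeta functions have also been announced; see, for instance, \cite{ERH26}. We have not checked these works, and nothing above depends on them. If they are correct, then Theorems \ref{thm:f} and \ref{thm:F} hold unconditionally, whether one follows the argument here or that of \cite{EP21}.

\end{document}
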